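# Error bounds for phase-space simulations of evaporatively cooled Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the boundary-term and sampling errors in positive-$P$ simulations of an interacting Bose gas with an arbitrary trap and absorber. For a thermal gas on $M$ sites, few-body correlations can be computed in polynomial time up to an integrated interaction strength of order $1/\ln M$. Earlier guarantees of this generality stop near $1/M$. No efficient classical method can reach a positive power of $M$ unless it can simulate quantum computers. For condensed initial states, the error is controlled by the fraction of trajectories that spike.

---

Evaporative cooling drives a trapped gas through the Bose-Einstein transition far from equilibrium [1], and the resulting condensate can contain vortices [2]. Drummond and Corney [3] simulated this process from the microscopic master equation, using the positive-$P$ representation [4]. Their calculation assumes that phase-space boundary terms vanish, and it has no bound on the sampling error. How long such a simulation can be trusted on a large lattice has since been judged from numerical experience.

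In this paper we bound both errors for the same stochastic equations, with one added rule: a trajectory that reaches a threshold is scored as zero. Let $M$ be the number of sites, and $\tau$ the on-site interaction frequency integrated over the run. For a non-degenerate thermal gas, we prove that the method has polynomial cost up to $\tau\sim1/\ln M$. The kinetic energy, trap and absorber enter this limit only through a logarithm, so atoms may cross the trap many times. We also obtain an error bound for condensed states, a lower bound on the condensation time, and limits on further improvement.

Earlier work identified spiking trajectories as a warning of boundary terms [5], and estimated the useful simulation time from single-mode calculations [6]. Stochastic gauges and symmetry projections can reduce the errors [7]. For general one-body dynamics, the best rigorous bound we know is that of Carusotto, Castin and Dalibard [8]. Their stochastic wave functions for a closed system of $N$ atoms have a squared error growing at most as $e^{2N\tau}$. This gives polynomial cost for $\tau\lesssim(\ln M)/N$. The weak-nonlinearity guarantee for coherent-state propagation [9] needs the sum of all Kerr angles to be small, or $\tau\lesssim1/M$. Both methods approximate the whole state. By asking only for correlation functions, we lengthen the guaranteed interval by a factor of order $M/\ln^2M$ when $N\propto M$.

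Methods based on locality [10] have a cost exponential in the size of the light cone. For fermions, polynomial cost at $\tau\sim1$, up to logarithms, has been proved assuming Anderson localization [11]. Quasi-polynomial cost in the Frobenius norm has been proved for sparse fermionic Hamiltonians [12]. We assume neither localization nor sparsity.

We use the lattice model of Ref. [3], with $\hbar=1$:

$$
\begin{aligned}
\dot{\hat\rho}&=-i[\hat H,\hat\rho]+\sum_x\Gamma_x\Big(\hat a_x\hat\rho\hat a_x^\dagger-\tfrac12\{\hat a_x^\dagger\hat a_x,\hat\rho\}\Big),\\
\hat H&=\sum_{xy}h_{xy}\hat a_x^\dagger\hat a_y+\tfrac12\sum_x\kappa_x\hat a_x^{\dagger2}\hat a_x^2 .
\end{aligned}\tag{1}
$$

The Hermitian matrix $h$ contains the kinetic energy and the trap, $\Gamma_x\ge0$ is the absorber, and $\kappa_x$ has either sign. All three are piecewise continuous in time. For a run of length $T$, define

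$$
\kappa=\max_x|\kappa_x|,\quad \omega=\max_x\Big(\Gamma_x+\sum_y|h_{xy}|\Big),\quad \tau=\int_0^T\!\kappa\,dt,\quad \Omega=\int_0^T\!\omega\,dt. \tag{2}
$$

The positive-$P$ equations for $z=(\alpha,\beta)\in\mathbb C^{2M}$ are, in Itô form,

$$
\begin{aligned}
d\alpha_x&=\big[-i(h\alpha)_x-\tfrac12\Gamma_x\alpha_x-i\kappa_x\alpha_x^2\beta_x\big]dt+\sqrt{-i\kappa_x}\,\alpha_x\,dW_x,\\
d\beta_x&=\big[\,i(h^T\beta)_x-\tfrac12\Gamma_x\beta_x+i\kappa_x\beta_x^2\alpha_x\big]dt+\sqrt{i\kappa_x}\,\beta_x\,dW'_x ,
\end{aligned}\tag{3}
$$

with independent real Wiener processes. The initial state is a mixture of coherent states, $\hat\rho_0=\mathbb E\,|\phi\rangle\langle\phi|$, and trajectories start at $z_0=(\phi,\phi^*)$. A thermal state of the ideal gas corresponds to a centered Gaussian $\phi$, whose covariance is the one-body density matrix.

Let $\hat O$ be a normally ordered product of $r$ creation or annihilation operators of arbitrary normalized modes. Examples are the occupations of momentum and angular momentum modes, and their correlations. Replacing $\hat a\to\alpha$ and $\hat a^\dagger\to\beta$ gives a polynomial $O(z)$. Fix a threshold $R\ge1$, and use the estimator

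$$
X=\begin{cases}O(z_T)&\text{if }\|z_t\|_\infty<R\text{ for all }t\le T,\\0&\text{otherwise.}\end{cases}
$$

Here $\|z\|_\infty=\max_j|z_j|$, while $\|z\|$ is the Euclidean norm. We write $\theta=\tau R^2$ and $B=2MR(1+\Omega)$. Positive constants $C,c$ depend only on $r$ and may change from line to line.

**Theorem 1.** *Let $p$ be the probability that $\|z_t\|_\infty$ reaches $R/20$ during the run.*

*(a) For a coherent initial state with $p\le1/2$,*

$$
|\langle\hat O\rangle_T-\mathbb EX|\le\Delta\equiv B^C\exp\!\big(-cR^2e^{-C\theta}\big). \tag{4}
$$

*(b) For any mixture of coherent states,*

$$
|\langle\hat O\rangle_T-\mathbb EX|\le\Delta+2p\,(MR^2)^{r/2}+\big(2p\,\mathbb E\|\phi\|^{2r}\big)^{1/2}. \tag{5}
$$

The simulation itself measures $p$, so this is a quantitative form of the spiking criterion of Ref. [5]. When $R^2\gg\ln B$, the term $\Delta$ stays small up to $\theta\sim\ln(R^2/\ln B)$, the Ehrenfest time scale. This includes dynamically unstable condensates and vortices. For thermal states no check on $p$ is needed.

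**Theorem 2.** *Suppose the initial state is thermal, with all mode occupations at most $\bar n$. Let $0<\epsilon<1$ and $\Lambda=\ln[2M(\bar n+1)(1+\Omega)/\epsilon]$. There is a constant $C_*$, depending only on $r$, such that if*

$$
\tau\le\frac{1}{C_*(\bar n+1)\Lambda}, \tag{6}
$$

*then the threshold $R^2=C_*(\bar n+1)\Lambda$ gives*

$$
|\langle\hat O\rangle_T-\mathbb EX|\le\epsilon,\qquad \mathbb E|X|^2\le C(\bar n+1)^r .
$$

*Hence $C(\bar n+1)^r/\epsilon^2$ trajectories suffice, independently of $M$ and $N$. The total cost is polynomial in $M$, $\bar n$, $\Omega$ and $1/\epsilon$.*

The cost statement assumes that the one-body propagator and the noise covariances for one time step can be evaluated in polynomial time.

Taking $r=2$ and $\epsilon=1/2$ shows that every mode has occupation at most $C(\bar n+1)$ throughout the interval (6). Condensation into any mode, whether a ground state or a vortex, therefore requires

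$$
\tau>\frac{c}{(\bar n+1)\ln[4M(\bar n+1)(1+\Omega)]}, \tag{7}
$$

however the trap and absorber are varied.

The interval (6) is nearly the longest possible for this estimator, and no classical method can be expected to gain a further power of $M$.

**Theorem 3.** *(a) Take $h=\Gamma=0$, constant $\kappa_x=\kappa>0$, and independent thermal sites of unit occupation. Without a threshold, $\mathbb E|\alpha_x(T)|=\infty$ for every $T>0$. If $R$ is at most a fixed power of $M$ and $\tau\ge10(\ln\ln M)^2/\ln M$, then for large $M$ a trajectory survives with probability at most $e^{-c\sqrt M}$.*

*(b) Fix $\nu>0$. Suppose a randomized polynomial-time classical algorithm estimates a site occupation to within $1/10$ for all instances of Eq. (1) with thermal input, $\bar n\le1$ and $\tau\le M^\nu$. Then $\mathrm{BQP}=\mathrm{BPP}$.*

We now derive these results. A direct estimate of the boundary term fails, because the positive-$P$ kernel has trace norm $\exp(\|\alpha-\beta^*\|^2/2)$, which is exponentially large in $M$. Instead, we evolve the observable backwards with the stochastic equations and test it against the exact Husimi function. Interpolating between two evolutions in this way is familiar from complex Langevin theory [13], where it is also known that a cutoff spoils analyticity. The new steps are to bound this loss of analyticity, and to use the positivity of the Husimi function to confine the exact state to the region where the loss is small.

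Write Eq. (3) as $dz=[Az+b(z)]dt+\sigma(z)dW$, where $A+A^\dagger\le0$ and $\sigma$ is diagonal. Fix a smooth, odd, compactly supported function $\chi:\mathbb C\to\mathbb C$ that is the identity on the unit disc and has $|\chi|\le2$. Put $\tilde z_j=R\chi(z_j/R)$, and consider

$$
dZ=[AZ+b(\tilde Z)]dt+\sigma(\tilde Z)dW. \tag{8}
$$

This agrees with Eq. (3) until the trajectory leaves the box $\|z\|_\infty<R$. Its coefficients are smooth with bounded derivatives. It therefore generates a smooth flow whose derivatives obey the differentiated equations, and its averages obey the backward Kolmogorov equation [14].

The nonlinearity acts on each site separately. Thus, as functions of $Z$, the coefficients satisfy

$$
\|\nabla^kb[v_1,\dots,v_k]\|\le C_k\kappa R^2\prod_i\|v_i\|,\qquad
\|\nabla^k\sigma[v_1,\dots,v_k]\|_{\rm HS}^2\le C_k\kappa R^2\prod_i\|v_i\|^2 \tag{9}
$$

for $k\ge1$, with constants independent of $M$.

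**Lemma 1.** *Let $V$ be a derivative of $Z_t$ with respect to its starting point, of order one to four, along unit vectors. Then $\mathbb E\|V\|^q\le C_qe^{C_q\theta}$ for $q\ge2$.*

*Suppose also that the starting point is Gaussian, with covariance at most $v\ge0$ as a vector in $\mathbb R^{4M}$. For any real linear function $\ell$ of unit norm and any real $\gamma$,*

$$
\mathbb E\,e^{\gamma[\ell(Z_t)-\mathbb E\ell(Z_t)]}\le\exp\!\big[\tfrac12\gamma^2(1+v)e^{C_0\theta}\big], \tag{10}
$$

*where $C_0\ge1$ is an absolute constant.*

*Proof.* Apply Itô's formula to $\|V\|^q$. The matrix $A$ contributes a non-positive term, so Eq. (9) gives

$$
\frac{d}{dt}\mathbb E\|V\|^q\le C_q\kappa R^2\big(\mathbb E\|V\|^q+\mathbb E\,\Pi^q\big),
$$

where $\Pi$ is a sum of products of norms of lower derivatives. Gronwall's inequality and induction on the order prove the first claim.

For first derivatives $\Pi=0$. Hence $u(s,z)=\mathbb E[\ell(Z_t)\,|\,Z_s=z]$ has Lipschitz constant $L=e^{C\theta}$ in $z$. The martingale $u(s,Z_s)$ has quadratic variation at most $4L^2\theta$, because $\sigma$ is diagonal with $|\sigma_j|^2\le4\kappa R^2$. It contributes a factor at most $e^{2\gamma^2L^2\theta}$ to Eq. (10).

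An $L$-Lipschitz function $F$ of the Gaussian starting point satisfies $\mathbb Ee^{\gamma(F-\mathbb EF)}\le e^{\gamma^2vL^2/2}$ [15]. Multiply the two factors, and choose $C_0$ so that $L^2(1+4\theta)\le e^{C_0\theta}$. ∎

Set $\Xi=R^2e^{-C_0\theta}$. Choose a grid $0=t_0<\dots<t_K=T$ with $\int(\omega+\kappa R^2)dt\le10^{-4}$ on each interval and $K\le C(1+\Omega+\theta)$. Let $\mathcal E$ be the set of $8M$ functions $\pm\mathrm{Re}\,z_j$, $\pm\mathrm{Im}\,z_j$.

**Lemma 2.** *Start from a Gaussian point as in Lemma 1, at a time $s\in[t_{l-1},t_l]$. Let $1/20\le\lambda\le1$. If $\mathbb E\ell(Z_{t_k})\le\lambda R/4$ for all $\ell\in\mathcal E$ and $k\ge l$, then*

$$
\Pr\Big[\sup_{s\le t\le T}\|Z_t\|_\infty\ge\lambda R\Big]\le CMK\,e^{-c\,\Xi/(1+v)}. \tag{11}
$$

*Proof.* By Eq. (10) and a union bound, we may assume $\ell(Z_{t_k})\le\lambda R/2$ for all $\ell$ and $k\ge l$. Then $\|Z_{t_k}\|_\infty\le\lambda R/\sqrt2$.

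On one grid interval, each noise integral $\int\sigma_jdW_j$ has quadratic variation at most $4\times10^{-4}$. By the exponential martingale inequality, its oscillation is below $\lambda R/10$ except with probability $Ce^{-cR^2}$. Exclude these events also.

Let $z_{\max}$ be the maximum of $\|Z_t\|_\infty$ on the interval. Integrating Eq. (8) backwards from $t_k$ gives

$$
z_{\max}\le\lambda R/\sqrt2+10^{-4}z_{\max}+8\times10^{-4}R+\lambda R/10 ,
$$

and so $z_{\max}<\lambda R$. ∎

We call a quantity *negligible* if it is bounded by $B^Ce^{-c\Xi}$. For a coherent initial state,

$$
|\langle\hat O\rangle_T|\le\|\phi\|^r .
$$

This follows from the Cauchy-Schwarz inequality, since the factorial moments of the atom number cannot increase. Both averages in Eq. (4) are therefore at most $B^C$.

In proving that a difference of such quantities is negligible, we may thus assume $\Xi\ge C_1\ln B$, with a large constant $C_1$ fixed last. Otherwise the claim follows by increasing $C$. Under this assumption $\tau\le1$, both $K$ and $e^{C\theta}$ are bounded by powers of $B$, and each negligible quantity met below is small.

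**Lemma 3.** *Let $f(z)$ be either a coordinate $z_j$ or $O(\tilde z)$, and put $u(s,z)=\mathbb E[f(Z_t)\,|\,Z_s=z]$. Let $P(s,z)$ be the probability that this trajectory is outside the box at some time in $[s,T]$. The derivatives of $u$ in $z,z^*$ of orders one to four are bounded by $B^C$. Those containing a conjugate derivative $\partial/\partial z_j^*$ are bounded by $B^CP^{1/2}$.*

*Proof.* By Lemma 1 and the chain rule, these derivatives of $f(Z_t)$ have mean square at most $B^C$.

Inside the box, the coefficients of Eq. (8) are holomorphic. Until the exit time, $\partial Z/\partial z_j^*$ therefore solves a homogeneous linear equation with zero initial value, and vanishes. As $f$ is holomorphic in the box, $\partial f(Z_t)/\partial z_j^*=0$ whenever the trajectory stays inside.

Almost surely this holds simultaneously for a countable dense set of starting points. The set of starting points whose trajectories stay inside is open. By continuity, $\partial f(Z_t)/\partial z_j^*$ vanishes on that set, together with all its derivatives. Only exiting trajectories contribute to the average, and the Cauchy-Schwarz inequality gives the result. ∎

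The central step concerns the gas without absorption.

**Lemma 4.** *Suppose $\Gamma=0$, the initial state is coherent, and $\|\mathbb EZ_t\|_\infty\le R/8$ for all $t\le T$. Then $\langle\hat O\rangle_T-\mathbb EO(\tilde Z_T)$ is negligible.*

*Proof.* The Husimi function $Q_t(\psi)=\pi^{-M}\langle\psi|\hat\rho_t|\psi\rangle$ is a probability density. Write $\partial_x=\partial/\partial\psi_x$. In the integral $\int Qf$, replacing $\hat\rho$ by $\hat a\hat\rho$, $\hat a^\dagger\hat\rho$, $\hat\rho\hat a^\dagger$ or $\hat\rho\hat a$ amounts to acting on $f$ with $\psi-\partial^*$, $\psi^*$, $\psi^*-\partial$ or $\psi$, respectively. For smooth, compactly supported $f$, this gives the exact equation $\frac{d}{dt}\int Qf=\int Q\,\mathcal Lf$, where

$$
\begin{aligned}
\mathcal L&=-i\sum_{xy}h_{xy}(\psi_y-\partial_y^*)\psi_x^*-\frac i2\sum_x\kappa_x(\psi_x-\partial_x^*)^2\psi_x^{*2}+{\rm c.c.}\\
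&=\sum_x\Big\{-i\big[(h\psi)_x+\kappa_x(|\psi_x|^2-2)\psi_x\big]\partial_x+\frac{i\kappa_x}2\psi_x^2\partial_x^2\Big\}+{\rm c.c.}
\end{aligned}\tag{12}
$$

This is a real operator. Its diffusion is not positive, but we need only bound its size. The form $\mathcal C(f,g)=\frac12[\mathcal L(fg)-f\mathcal Lg-g\mathcal Lf]$ satisfies

$$
|\mathcal C(f,g)|\le C\kappa\,\|\psi\|_\infty^2\,\|\nabla f\|\,\|\nabla g\|, \tag{13}
$$

again with no factor of $M$.

*Relating the two evolutions.* Define

$$
(SF)(\psi)=\mathbb E_\eta\,F(\psi+\eta,\ \psi^*-\eta^*),
$$

where the $\eta_x$ are independent circular Gaussians with $\mathbb E|\eta_x|^2=1$. This is the canonical construction of Ref. [4], here applied to functions that need not be holomorphic. Gaussian integration by parts gives, at each site,

$$
\begin{aligned}
(\psi-\partial^*)S&=S\,\mathsf a,&\mathsf a&=\alpha-2\partial_{\alpha^*},&\quad\psi S&=S\,\mathsf a',&\mathsf a'&=\alpha+\partial_\beta-\partial_{\alpha^*},\\
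(\psi^*-\partial)S&=S\,\mathsf b,&\mathsf b&=\beta-2\partial_{\beta^*},&\quad\psi^*S&=S\,\mathsf b',&\mathsf b'&=\beta+\partial_\alpha-\partial_{\beta^*}.
\end{aligned}\tag{14}
$$

Hence $\mathcal LS=S\mathcal L'$, with

$$
\mathcal L'=-i\sum_{xy}h_{xy}(\mathsf a_y\mathsf b'_x-\mathsf b_x\mathsf a'_y)-\frac i2\sum_x\kappa_x(\mathsf a_x^2\mathsf b_x'^2-\mathsf b_x^2\mathsf a_x'^2). \tag{15}
$$

This operator has order at most four and annihilates constants. Dropping its conjugate derivatives leaves

$$
\sum_j\big[(Az+b)_j\,\partial_{z_j}+\tfrac12\sigma_j^2\,\partial_{z_j}^2\big].
$$

Inside the box, dropping the conjugate derivatives from the generator $\mathcal G$ of Eq. (8) leaves the same operator. So every term of $\mathcal L'-\mathcal G$ there contains a conjugate derivative. Outside the box, $P=1$.

For any $u$ in Lemma 3 we have $(\partial_s+\mathcal G)u=0$, and thus $(\partial_s+\mathcal L)Su=S(\mathcal L'-\mathcal G)u$. Lemma 3 and the Cauchy-Schwarz inequality over $\eta$ give

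$$
|(\partial_s+\mathcal L)Su|\le(\omega+\kappa)\,B^C\,(SP)^{1/2}\qquad\text{when }\|\psi\|_\infty\le R. \tag{16}
$$

*Confining the exact state.* Let $s\in[t_{l-1},t_l]$, $\ell\in\mathcal E$ and $k\ge l$. Define $\mu_{\ell k}(s,\psi)$ as the mean of $\ell(Z_{t_k})$ for a trajectory started at time $s$ from $(\psi+\eta,\psi^*-\eta^*)$. Up to sign, it is the real or imaginary part of a function $Su$, and $\|\nabla\mu_{\ell k}\|\le\sqrt2L$. Put

$$
\Phi(s,\psi)=\sum_{\ell\in\mathcal E}\sum_{k\ge l}e^{\gamma(\mu_{\ell k}-R/4)},\qquad \gamma=c_1Re^{-C_0\theta},\qquad Y=g(\Phi). \tag{17}
$$

Here $c_1\le1$ is a small constant. The function $g$ is smooth and non-decreasing, with $g(x)=x$ for $x\le1/2$ and $g(x)=1$ for $x\ge1$. It satisfies $g\le2x$ and $x|g'|+x^2|g''|\le Cg$.

Where $\Phi\le1$, every $\mu_{\ell k}$ is at most $R/4$. Lemma 2 with $v=1$ then shows that $SP$ is negligible. In particular the starting point lies in the box for some $\eta$, so $\psi=(\alpha+\beta^*)/2$ has $\|\psi\|_\infty<R$. On this set, the right side of Eq. (16) is at most $(\omega+\kappa)\delta$, with $\delta$ negligible.

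The chain rule reads

$$
(\partial_s+\mathcal L)Y=g'\sum_{\ell,k}e^{\gamma(\mu_{\ell k}-R/4)}\big[\gamma(\partial_s+\mathcal L)\mu_{\ell k}+\gamma^2\mathcal C(\mu_{\ell k},\mu_{\ell k})\big]+g''\,\mathcal C(\Phi,\Phi).
$$

Using Eq. (13) and $\|\nabla\Phi\|\le\sqrt2\gamma L\Phi$, we obtain

$$
|(\partial_s+\mathcal L)Y|\le C\big[\gamma\delta(\omega+\kappa)+\gamma^2L^2R^2\kappa\big]Y,\qquad\|\nabla Y\|\le C\gamma LY. \tag{18}
$$

These bounds hold everywhere, since $Y$ is constant where $\Phi>1$.

The function $1-Y$ has compact support, so Eq. (12) applies to $\bar Y(s)=\int Q_sY$. At grid times, terms drop out of $\Phi$ and $\bar Y$ can only decrease. Since $Q\ge0$ and $\gamma\delta(\Omega+\tau)\le1$, Gronwall's inequality gives

$$
\bar Y(s)\le C\,\bar Y(0)\exp\big(C\gamma^2e^{C_0\theta}\big). \tag{19}
$$

*The initial state.* Initially $\psi=\phi+\zeta$, where $\zeta$ is an independent copy of $\eta$. Then $(\psi+\eta,\psi^*-\eta^*)=z_0+w$, where $w=(\zeta+\eta,\zeta^*-\eta^*)$ is a standard Gaussian vector in $\mathbb R^{4M}$. For $0\le v\le1$, the heat equation and Lemma 3 give

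$$
\Big|\frac{d}{dv}\mathbb E\,u(0,z_0+\sqrt v\,w)\Big|=2\Big|\sum_j\mathbb E\,\partial_{z_j}\partial_{z_j^*}u\Big|\le B^C\big[\mathbb E\,P(0,z_0+\sqrt v\,w)\big]^{1/2}. \tag{20}
$$

Apply this first to the means $\mathbb E\ell(Z_{t_k})$, which are at most $R/8$ at $v=0$. As long as they are all at most $R/4$, Lemma 2 makes the right side negligible. By continuity they stay below $R/7$ up to $v=1$. It follows that $\mathbb Eu(0,z_0+w)-u(0,z_0)$ is negligible for every $u$ in Lemma 3.

Jensen's inequality and Eq. (10) now give

$$
\bar Y(0)\le2\int Q_0\Phi\le16MK\exp\big(-\gamma R/10+\gamma^2e^{C_0\theta}\big).
$$

Combining this with Eq. (19),

$$
\bar Y(s)\le CMK\exp\big[-(c_1/10-Cc_1^2)\,\Xi\big].
$$

Fix $c_1$ small enough that this is negligible for all $s$.

*Comparing the averages.* Take $u(s,z)=\mathbb E[O(\tilde Z_T)\,|\,Z_s=z]$ and $U=Su$. Both $|U|$ and $\|\nabla U\|$ are at most $B^C$. The function $I(s)=\int Q_s(1-Y)U$ satisfies

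$$
\frac{dI}{ds}=\int Q_s\big[(1-Y)(\partial_s+\mathcal L)U-U(\partial_s+\mathcal L)Y-2\,\mathcal C(Y,U)\big]. \tag{21}
$$

The first term is at most $(\omega+\kappa)\delta$. The other two are at most $(\omega+\kappa)B^C\bar Y$, by Eqs. (13) and (18). Each jump of $I$ at a grid time is at most $B^C\sup_s\bar Y$. Thus $I(T)-I(0)$ is negligible.

By Eq. (20) and the bound on $\bar Y(0)$, the value $I(0)$ differs negligibly from $u(0,z_0)=\mathbb EO(\tilde Z_T)$.

At the final time, $U$ differs negligibly from $SO$ wherever $\Phi\le1$, since $\tilde z=z$ there except for a negligible fraction of the values of $\eta$. Equation (14) gives $\int Q_T\,SO=\langle\hat O\rangle_T$. The omitted part $\int Q_TY|SO|$ is at most $\bar Y(T)^{1/2}(\int Q_T|SO|^2)^{1/2}$. This is negligible, because $|SO|\le B^C(1+\|\psi\|)^r$ and

$$
\int Q_T\|\psi\|^{2r}=\big\langle(\hat N+M)(\hat N+M+1)\cdots(\hat N+M+r-1)\big\rangle
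$$

is conserved and at most $B^C$. Hence $I(T)$ differs negligibly from $\langle\hat O\rangle_T$. ∎

The absorber can be included by adding sites, since their number enters Lemma 4 only through $B$.

*Proof of Theorem 1.* In case (a), each $|Z_j(t)|$ is below $R/20$ with probability at least $1/2$. By Eq. (10), a unit linear function of $Z_t$ falls $R/20$ below its mean with probability at most $e^{-\Xi/800}<1/2$. Therefore $\|\mathbb EZ_t\|_\infty\le R/10$. By Lemma 2, leaving the box has negligible probability, so $\mathbb EX-\mathbb EO(\tilde Z_T)$ is negligible.

Divide the run into $m$ steps with equal values of $\int(\omega+\kappa)dt$. In each step, evolve without absorption. Then couple each site $x$ to a fresh, empty, non-interacting site through a beam splitter of amplitude transmission $\exp(-\frac12\int\Gamma_xdt)$. This applies exactly the loss belonging to that step.

The enlarged system has $\Gamma=0$, $(m+1)M$ sites and the same $\tau$, while $\Omega$ increases by at most $m\pi/2$. It therefore has the same $\Xi$, and $B$ is replaced by at most $Cm^2B$. We compare it with the original system at both the quantum and the stochastic level.

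For the quantum comparison, split $|\phi\rangle\langle\phi|$ into blocks with $k$ atoms on the left and $l$ on the right. Their trace norms are $\sqrt{\pi_k\pi_l}$, where $\pi_k$ is the Poisson distribution of mean $\|\phi\|^2\le MR^2$. On operators involving at most $k+l$ atoms, both evolutions contract the trace norm. Their generators have norm at most $C(\omega+\kappa)(k+l)^2$, and $\hat O$ has norm at most $(k+l)^{r/2}$.

The two evolutions agree to first order in each step. The total splitting error on a block of unit trace norm is thus at most $C(k+l)^4(\Omega+\tau)^2/m$. Summing over blocks, $\langle\hat O\rangle_T$ changes by at most $B^C/m$.

For the stochastic comparison, let $Z'$ denote the enlarged solution on the original sites. The linear propagators of $Z$ and $Z'$ are contractions, and differ by at most $B^C/m$ by the same splitting estimate. Put $D(t)=(\mathbb E\|Z_t-Z'_t\|^2)^{1/2}$. Variation of constants, Eq. (9) and the Itô isometry give

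$$
D(t)\le\frac{B^C}{m}+C\int_0^t\kappa R^2D\,ds+C\Big(\int_0^t\kappa R^2D^2\,ds\Big)^{1/2}. \tag{22}
$$

Multiply by $\exp(-C'\int_0^t\kappa R^2ds)$ with a large constant $C'$, and take the supremum over $t$. Both integrals are absorbed into the left side, giving $D\le2e^{C'\theta}B^C/m$.

Now choose $m=\lceil e^{c_2\Xi}\rceil$. The means on the original sites are then at most $R/8$. The same holds on the added sites, since each receives only a fraction of one original amplitude. Lemma 4 applies, and the total error is at most

$$
(Cm^2B)^Ce^{-c\Xi}+B^C/m .
$$

This is negligible for small $c_2$, which proves (a).

For (b), apply (a) to each $\phi$ whose conditional probability of reaching $R/20$ is at most $1/2$. By Markov's inequality, the remaining $\phi$ have total probability at most $2p$. On these, use $|X|\le(MR^2)^{r/2}$ and $|\langle\hat O\rangle_T|\le\|\phi\|^r$, followed by the Cauchy-Schwarz inequality. ∎

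*Proof of Theorem 2.* The starting point is Gaussian with $v\le\bar n$. Its distribution and Eq. (8) are both invariant under $z\to-z$, so $\mathbb EZ_t=0$. Condition (6) means $\theta\le1$, which gives $\Xi\ge cR^2$. Also $\ln B\le2\Lambda+\ln C_*$.

Lemma 2 with $\lambda=1/20$, together with the definition of $\Delta$, yields

$$
\Delta+p\le\exp\big[C(\Lambda+\ln C_*)-cC_*\Lambda\big].
$$

The coefficients in Eq. (5) are bounded by $B^C$, since $\mathbb E\|\phi\|^{2r}\le r!\,(M\bar n)^r$. For large $C_*$, the bias is therefore at most $\epsilon$.

By Eq. (10), each linear factor of $O(Z_T)$ is sub-Gaussian with zero mean and variance parameter $C(\bar n+1)$. Hölder's inequality gives $\mathbb E|X|^2\le\mathbb E|O(Z_T)|^2\le C(\bar n+1)^r$.

To bound the cost, use $O(\tilde Z_T)$, which differs from $X$ only with probability at most $p$, and by at most $B^C$. Integrate Eq. (8) in $m$ steps as above, propagating the linear part exactly and freezing $Z$ in $b$ and $\sigma$ during each step. The root-mean-square change of $Z$ within a step is at most $B^C/\sqrt m$. The discretization error therefore obeys Eq. (22), with $D$ evaluated at the start of each step in the integrals and with first term $B^C/\sqrt m$. As $O(\tilde z)$ has Lipschitz constant at most $B^C$, it suffices to take $m=B^C/\epsilon^2$. ∎

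*Proof of Theorem 3.* For (a), we use the single-site solution of Ref. [6]. With $n=\alpha\beta$,

$$
n(t)=n(0)\,e^{w_1+iw_2},\qquad
\ln\Big|\frac{\alpha(T)}{\alpha(0)}\Big|=\frac{w_1(T)-w_2(T)}2+\kappa\int_0^T\mathrm{Im}\,n\,dt, \tag{23}
$$

where $w_1,w_2$ are independent Brownian motions of variance $\kappa t$.

Consider the event that $n(0)\ge1$ and that each component of $(w_1,w_2)$ stays within $1/2$ of the path $(\xi,\pi/2)\min(2t/T,1)$. The Cameron-Martin formula and the symmetry of the centered tube show that its probability is at least

$$
c(\tau)\exp\big[-(\xi^2+\pi^2/4)/\tau\big],
$$

where $c(\tau)>0$ is bounded below for $\tau\le1$.

On this event, $\mathrm{Im}\,n\ge c\,n(0)e^\xi$ throughout the second half of the run. It can be negative only while $2t/T<1/\pi$, when $|n|\le n(0)e^{\xi/\pi+1/2}$. Hence $\ln|\alpha(T)|\ge c\tau e^\xi$ for large $\xi$. Letting $\xi\to\infty$ proves that $\mathbb E|\alpha(T)|=\infty$.

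Next take $\xi=2\ln\ln M$ and $\tau=10(\ln\ln M)^2/\ln M$. For large $M$, each site independently exceeds the threshold with probability at least $cM^{-1/2}$. The survival probability is at most $e^{-c\sqrt M}$, and can only fall at later times.

For (b), we use standard optical gates [16] on sites holding at most one atom. Let $\mathsf B(\vartheta)$ be a beam splitter. Let $\mathsf K$ be a pulse with $\int\kappa_xdt=\pi$ on both of its sites, which reverses the signs of $|2,0\rangle$ and $|0,2\rangle$. Then $\mathsf B(-\pi/4)\mathsf K\mathsf B(\pi/4)$ is a controlled-$Z$ gate.

The product $\mathsf K\mathsf B(\vartheta)\mathsf K\mathsf B(\vartheta)$ acts as $\mathsf B(2\vartheta)$ on one atom and as the identity on two. Use this product, with $\vartheta=\pi/8$, to conjugate a controlled-$Z$ gate between one of its sites and a third site. The result is a controlled swap, up to phases.

It remains to extract single atoms from a thermal state. For each qubit of a $q$-qubit circuit, take an empty target site and a block of $q^9$ thermal sites of occupation $q^{-8}$. Except with probability $O(q^{-6})$, no site holds two atoms and each block holds at least two.

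For each pair $(i,j)$ in a block, take a fresh empty site $e$. Swap $j$ with $e$, controlled on $i$, and then swap $i$ with the target, controlled on $e$. Nothing changes until the first occupied pair is reached, which fills the target. The target is never emptied, since the second swap acts only when $i$ is occupied. Phases are irrelevant because the initial state is diagonal in the occupation numbers.

The target atoms now serve as dual-rail qubits, for which linear optics and controlled-$Z$ gates are universal. One site occupation gives the acceptance probability of the circuit. Since $\langle\hat N^2\rangle=O(q^4)$, the exceptional event changes it by $O(1/q)$, which can be made small by adding idle qubits. Both $\tau$ and $\Omega$ are polynomial in the circuit size. Adding polynomially many idle sites ensures $\tau\le M^\nu$. ∎

These results are asymptotic, and we have not evaluated the constants. They also do not cover the full runs of Ref. [3]. The parameters given there correspond to $\kappa\simeq1.7\times10^2\,{\rm s}^{-1}$ in three dimensions, and to $\tau\simeq14$ at the reported transition. This lies well outside Eq. (6), so the vortex formation seen in that work is neither confirmed nor excluded here. Theorem 3(b) is a worst-case statement, and leaves open the possibility of longer simulations for particular traps.

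In summary, we have replaced the assumption of vanishing boundary terms by an error bound for interacting bosons with arbitrary one-body dynamics and absorption. For a non-degenerate thermal gas, the number of trajectories needed is independent of system size up to $\tau\sim1/\ln M$, and no condensate can form within that interval. This time scale is optimal for the estimator to within a factor of order $(\ln\ln M)^2$. For condensed states, the error is bounded up to the Ehrenfest time in terms of a spiking probability that the simulation itself measures.
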